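\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\p}{\mathfrak p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}

\title[The Chow Ring of the Stack of Smooth Plane Cubics]{Three Curves Determine the Chow Ring of the Stack of Smooth Plane Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the presentation, due to Fulghesu and Vistoli, of the integral Chow ring of the stack of smooth plane cubics. We also show that this ring is detected by the diagonal symmetries of three smooth cubics.
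\end{abstract}

\maketitle

\section{Introduction}

By the work of Totaro \cite{Tot} and of Edidin and Graham \cite{EG}, every smooth quotient stack has a Chow ring with integer coefficients. Many moduli stacks are quotients of the complement of a discriminant in an affine or projective space. Generators for their Chow rings are then easy to find, and so are some relations. The difficulty lies in proving that no relation has been missed. The usual method is to account for all cycles supported on the discriminant, as was done for curves of genus~$2$ in \cite{Vis} and for hyperelliptic curves of even genus in \cite{EF}.

This paper concerns plane cubics. Let $k$ be a field of characteristic different from $2$ and $3$, let $E$ be the standard representation of $\GL_3$, and set $W=\Sym^3E^\vee$. All our projective bundles parametrize lines, as in \cite{Ful}. If $U\subset\Pro(W)$ is the open subset of smooth curves, then the stack of smooth plane cubics is
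\[
\X=\X_{3,3}=[U/\GL_3].
\]
Write $c_1,c_2,c_3$ for the Chern classes of $E$ and $h$ for the first Chern class of $\Ocal_{\Pro(W)}(1)$. Our purpose is to give a new proof of the following result.

\begin{maintheorem}[Fulghesu--Vistoli \cite{FV}]
There is an isomorphism
\[
A^*(\X_{3,3})\cong\Z[c_1,c_2,c_3,h]/(\alpha_1,\alpha_2,\alpha_3,\delta_2),
\]
with
\begin{align*}
\alpha_1&=12(h-c_1),\\
\alpha_2&=6h^2-4hc_1-6c_2,\\
\alpha_3&=h^3-h^2c_1+hc_2-9c_3,\\
\delta_2&=21h^2-42hc_1+9c_2+18c_1^2.
\end{align*}
The ideal $(\alpha_1,\alpha_2,\alpha_3)$ contains $2\delta_2$ but does not contain $\delta_2$.
\end{maintheorem}

The proof in \cite{FV}, which is the only earlier one that we know, divides the singular cubics into seven strata. The cycles on each stratum are controlled by means of Chow envelopes, finite covers and torus localization. The hardest stratum is that of triangles, and some of the calculations are done by computer. Di Lorenzo, Fulghesu and Vistoli \cite{DFV} extended this method to quartics, using results of \cite{FV} on cubics along the way. With rational coefficients much more general results are known; see \cite{DL,CUY}.

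The proof given here does not use the geometry of the discriminant at all, and each of its calculations takes a few lines by hand. It is independent of the results of \cite{FV}.

\subsection*{Strategy of the Proof and Plan of the Paper}
Let $I$ be the ideal of all relations among $c_1,c_2,c_3,h$, and let $J=(\alpha_1,\alpha_2,\alpha_3,\delta_2)$. Section~\ref{preliminaries} lists the standard facts that we need. In Section~\ref{relations} we prove $J\subseteq I$: a smooth cubic has no singular point and contains no line, and each of these two facts makes a top Chern class vanish.

To bound $I$ from above, we observe that a relation must continue to hold on the classifying stack of the symmetry group of any single smooth cubic. In Section~\ref{three.cubics} we apply this to the curves
\[
x^3+xz^2+y^2z,\qquad x^3+y^3+z^3,\qquad x^2y+y^2z+z^2x,
\]
and obtain an explicit ideal $K$ containing $I$. Section~\ref{algebra} proves $K=J$ by elementary algebra. The first curve gives the equality after inverting $3$, and the other two take care of the prime $3$.

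Several of these ideas are borrowed. Our derivation of the $\alpha_i$ is essentially that of \cite[Section~4]{FV}. The fact that the remaining relation comes from cubics containing a line is also due to Fulghesu and Vistoli. We only replace their localization formula with the classical Chern class count of lines on a hypersurface (see \cite[Section~14.7]{Ful}). Restriction to the automorphism groups of special elliptic curves goes back to Mumford's computation of the Picard group of $\mathcal M_{1,1}$ \cite{Mum}, and the study of equivariant cohomology through elementary abelian stabilizers to Quillen \cite{Qui}. Feh\'er and Rim\'anyi \cite{FR} describe ideals of classes supported on orbit closures as kernels of restriction maps. Test families have been used in computations of integral Chow rings by Larson \cite{Lar} and Bishop \cite{Bis}, in combination with stratifications. Our contribution is the observation that, for plane cubics, three points of the stack make the stratification unnecessary.

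\section{Preliminaries on Equivariant Chow Rings}\label{preliminaries}

\subsection{Standard Facts}
Chow rings of smooth quotient stacks have pullbacks and Chern classes with the usual properties \cite{EG,Ful}. We write $A^*_G$ for $A^*(BG)$, and we use the following facts.
\begin{enumerate}
\item[(a)] Restriction to an open substack is surjective.
\item[(b)] A vector bundle with a nowhere vanishing section has zero top Chern class.
\item[(c)] Let $V$ be a vector bundle of rank $n$ on $\mathcal Y$, and let $t=c_1(\Ocal_{\Pro(V)}(1))$. Then $A^*(\Pro(V))$ is a free $A^*(\mathcal Y)$-module with basis $1,t,\dots,t^{n-1}$, and $t^n+c_1(V)t^{n-1}+\dots+c_n(V)=0$.
\item[(d)] The complement of the zero section in a line bundle $L$ on $\mathcal Y$ has Chow ring $A^*(\mathcal Y)/(c_1(L))$.
\item[(e)] We have $A^*_{\GL_3}=\Z[c_1,c_2,c_3]$ and $A^*_{\Gm^n}=\Z[u_1,\dots,u_n]$, where $u_i$ is the first Chern class of the $i$th projection $\Gm^n\to\Gm$.
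\end{enumerate}

Let $R$ be the polynomial ring $\Z[c_1,c_2,c_3,h]$. By (e), (c) and (a), the natural homomorphism $R\to A^*(\X)$ is surjective. As in the Introduction, $I\subset R$ is its kernel and $J=(\alpha_1,\alpha_2,\alpha_3,\delta_2)\subset R$. We denote by $H$ the line bundle on $\X$ induced by $\Ocal_{\Pro(W)}(1)$, and we omit pullbacks of bundles from the notation.

\subsection{Restriction to a Diagonal Group}
Let $D=\mu_{m_1}\times\dots\times\mu_{m_n}$, with the convention $\mu_0=\Gm$. The stack $BD$ is obtained from $B\Gm^n$ by passing, for each $i$ with $m_i>0$, to the complement of the zero section in the $m_i$th power of the $i$th universal line bundle. Hence (d) and (e) give
\[
A^*_D=\Z[u_1,\dots,u_n]/(m_1u_1,\dots,m_nu_n).
\]
In particular, we may identify the character group of $D$ with $A^1_D$. Let $x,y,z$ be the coordinates on $E$.

\begin{lemma}\label{restriction}
Let $f\in W$ define a smooth cubic, and let $w_1,w_2,w_3,w\in A^1_D$. Suppose that $iw_1+jw_2+lw_3=w$ for every monomial $x^iy^jz^l$ occurring in $f$. Then $I$ lies in the kernel of the homomorphism $R\to A^*_D$ that sends $h$ to $w$ and sends $c_1,c_2,c_3$ to the elementary symmetric functions of $w_1,w_2,w_3$.
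\end{lemma}

\begin{proof}
Let $D$ act diagonally on $E$ with characters $w_1,w_2,w_3$. Then $D$ acts on the line $kf\subset\Sym^3E^\vee$ with character $-w$. Thus $[f]\in U$ is a fixed point, and it defines a morphism $BD\to\X$. The pullback of $E$ has Chern roots $w_1,w_2,w_3$, and the pullback of $H^\vee$ is $kf$. So the homomorphism in the statement is the composite $R\to A^*(\X)\to A^*_D$.
\end{proof}

\section{The Ideal $J$ Is Contained in $I$}\label{relations}

The inclusion $H^\vee\subset\Sym^3E^\vee$ gives a section $F$ of $\Sym^3E^\vee\otimes H$ on $\X$, which is the equation of the universal cubic.

\begin{propos}\label{alpha}
We have $\alpha_1,\alpha_2,\alpha_3\in I$.
\end{propos}

\begin{proof}
On the bundle $\Pro(E)\to\X$, the class $t=c_1(\Ocal(1))$ satisfies $t^3=-c_1t^2-c_2t-c_3$. The partial derivatives of $F$ form a section of $E^\vee\otimes\Ocal(2)\otimes H$. By Euler's formula, a zero of this section would be a singular point of a smooth cubic. Therefore the top Chern class vanishes:
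\begin{align*}
0&=(h+2t)^3-c_1(h+2t)^2+c_2(h+2t)-c_3\\
&=8t^3+(12h-4c_1)t^2+(6h^2-4hc_1+2c_2)t+(h^3-h^2c_1+hc_2-c_3)\\
&=\alpha_1t^2+\alpha_2t+\alpha_3.
\end{align*}
Since $1,t,t^2$ is a basis over $A^*(\X)$, the three coefficients are zero in $A^*(\X)$.
\end{proof}

\begin{propos}\label{delta}
We have $\delta_2\in I$.
\end{propos}

\begin{proof}
On the dual bundle $\Pro(E^\vee)\to\X$, set $s=c_1(\Ocal(1))$ and $Q=E^\vee/\Ocal(-1)$. A point of $\Pro(E^\vee)$ represents a line in the plane, and the fiber of $Q$ is the space of linear forms on that line. The Chern classes of $Q$ are
\[
e_1=s-c_1,\qquad e_2=s^2-c_1s+c_2,
\]
and the relation satisfied by $s$ can be written $se_2=c_3$.

A smooth cubic contains no line, so the image of $F$ in $\Sym^3Q\otimes H$ vanishes nowhere. If $a,b$ are the Chern roots of $Q$, we get
\begin{align*}
0&=(h+3a)(h+3b)(h+2a+b)(h+a+2b)\\
&=(h^2+3he_1+9e_2)(h^2+3he_1+2e_1^2+e_2)\\
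&=h^4+6h^3e_1+h^2(11e_1^2+10e_2)+h(6e_1^3+30e_1e_2)+18e_1^2e_2+9e_2^2.
\end{align*}
We expand in the basis $1,s,s^2$, using $se_2=c_3$. The first two terms do not involve $s^2$, and for the others we find:
\[
\begin{array}{c|cccccc}
\text{class}&e_1^2&e_2&e_1^3&e_1e_2&e_1^2e_2&e_2^2\\ \hline
\text{coefficient of }s^2&1&1&-2c_1&-c_1&c_1^2&c_2
\end{array}
\]
Hence $21h^2-42hc_1+18c_1^2+9c_2=0$ in $A^*(\X)$.
\end{proof}

\section{Three Smooth Cubics}\label{three.cubics}

Consider the following data. In each row, $u,v$ or $u_1,u_2,u_3$ are the standard characters of the factors of $D$, in order.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{cubic}&D&(w_1,w_2,w_3)&w\\ \hline
f_0=x^3+xz^2+y^2z&\Gm\times\mu_4&(u,\;u+v,\;u+2v)&3u\\
f_1=x^3+y^3+z^3&\mu_3\times\mu_3\times\mu_3&(u_1,\;u_2,\;u_3)&0\\
f_2=x^2y+y^2z+z^2x&\mu_3\times\mu_3&(u,\;u+v,\;u-v)&v
\end{array}
\]
In each row all three monomials have weight $w$. The Weierstrass cubic $f_0$ and the Fermat cubic $f_1$ are smooth because $6\neq0$ in $k$. A singular point of $f_2$ would satisfy
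\[
z^2=-2xy,\qquad x^2=-2yz,\qquad y^2=-2zx.
\]
Multiplying gives $9(xyz)^2=0$, so one coordinate vanishes, and then the equations force the other two to vanish. Thus $f_2$ is smooth as well.

We apply Lemma~\ref{restriction} to each row, and in the last two cases we reduce modulo~$3$. This gives three homomorphisms that vanish on $I$:
\[
\rho_0\colon R\to\Z[u,v]/(4v),\qquad
\rho_1\colon R\to\F_3[u_1,u_2,u_3],\qquad
\rho_2\colon R\to\F_3[u,v].
\]
Let $K$ be the intersection of their kernels. Together with Propositions~\ref{alpha} and~\ref{delta}, we have shown that
\begin{equation}\label{sandwich}
J\subseteq I\subseteq K.
\end{equation}

From now on we set
\[
\lambda=h-c_1,\qquad q=c_2+h\lambda.
\]

\begin{lemma}\label{kernels}
We have $\rho_0(h)=3u$ and $\rho_0(\lambda)=v$. The kernels of $\rho_1$ and $\rho_2$ are the prime ideals
\[
\p_1=(3,h),\qquad \p_2=(3,c_1,q).
\]
Neither of them contains $4\lambda$, and $\p_1\cap\p_2=(3,hc_1,hq)$.
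\end{lemma}

\begin{proof}
By definition $\rho_0(h)=3u$, and so $\rho_0(\lambda)=3u-(3u+3v)=v$.

The map $\rho_1$ kills $3$ and $h$. It is injective on $R/\p_1=\F_3[c_1,c_2,c_3]$, since the elementary symmetric functions are algebraically independent.

The map $\rho_2$ sends $h,c_1,c_2,c_3$ to $v,\,0,\,-v^2,\,u^3-uv^2$, so it kills $3$, $c_1$ and $q$. It is injective on $R/\p_2=\F_3[h,c_3]$, since $v$ and $u^3-uv^2$ are algebraically independent.

The images of $4\lambda$ in these two quotients are $-c_1$ and $h$, which are nonzero. Finally, $\p_2$ is prime and does not contain $h$. So an element $3a+hb$ of $\p_1$ lies in $\p_2$ if and only if $b$ does, which gives the formula for the intersection.
\end{proof}

\section{The Ideal $K$ Is Contained in $J$}\label{algebra}

\subsection{Three Generators for $J$}
Set $r=c_2-h\lambda+2\lambda^2$ and $\beta=3r-hc_1$. Explicitly, $\beta=3h^2-10hc_1+6c_1^2+3c_2$, from which one reads off
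\begin{equation}\label{degree.two}
\alpha_2=\lambda\alpha_1-2\beta,\qquad \delta_2=h\alpha_1+3\beta.
\end{equation}
Adding these identities shows that $\beta\in J$. Hence $J$ is generated by
\begin{equation}\label{generators}
\alpha_1=12\lambda,\qquad \beta=3r-hc_1,\qquad \alpha_3=hq-9c_3.
\end{equation}

\subsection{Inverting $3$}

\begin{propos}\label{away}
If $\gamma\in K$, then $3^n\gamma\in J$ for some $n\geq0$.
\end{propos}

\begin{proof}
We have $R=\Z[h,\lambda,c_2,c_3]$. By \eqref{generators}, modulo $J$ the element $9c_3$ is a polynomial in $h,\lambda,c_2$, and $3c_2$ is a polynomial in $h,\lambda$. So for $m$ large enough there are integers $a_{ij}$ such that
\[
3^m\gamma\equiv\sum_{i,j}a_{ij}h^i\lambda^j\pmod J.
\]
Since $\rho_0$ kills both $\gamma$ and $J$, we get $\sum 3^ia_{ij}u^iv^j=0$ in $\Z[u,v]/(4v)$. This means that $a_{i0}=0$ for all $i$ and that every $a_{ij}$ is divisible by $4$. Thus $3^m\gamma\in(4\lambda)+J$, and $3^{m+1}\gamma\in J$.
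\end{proof}

\subsection{Dividing by $3$}

\begin{propos}\label{at.three}
If $\gamma\in K$ and $3\gamma\in J$, then $\gamma\in J$.
\end{propos}

\begin{proof}
Set $\theta=qr-3c_1c_3$. From \eqref{generators} we get
\begin{equation}\label{theta}
3\theta=q\beta+c_1\alpha_3,\qquad h\theta=3c_3\beta+r\alpha_3,
\end{equation}
so $3\theta$ and $h\theta$ lie in $J$.

Write $3\gamma=a\alpha_1+b\beta+b'\alpha_3$ with $a,b,b'\in R$. Reducing modulo $3$ gives $h(b'q-bc_1)=0$ in the polynomial ring $R/(3)=\F_3[h,c_1,q,c_3]$. By unique factorization, there is $g\in R$ with $b\equiv gq$ and $b'\equiv gc_1$ modulo $3$. By \eqref{theta} we then have $3\gamma\in 12a\lambda+3g\theta+3J$. Cancelling $3$ in the domain $R$, we obtain
\begin{equation}\label{first.form}
\gamma\equiv 4a\lambda+g\theta\pmod J.
\end{equation}

Both $\gamma$ and $J$ lie in $\p_1=(3,h)$. So \eqref{first.form} shows that $g\theta$ vanishes in the domain $R/(3,h,\lambda)=\F_3[c_2,c_3]$. The image of $\theta$ in this ring is $c_2^2\neq0$, and therefore $g=3g_1+hg_2+\lambda g_3$ for some $g_i\in R$. Since $3\theta,h\theta\in J$, we have $g\theta\equiv\lambda g_3\theta\equiv4\lambda g_3\theta$ modulo $J$. Setting $a'=a+g_3\theta$, we arrive at
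\[
\gamma\equiv4\lambda a'\pmod J.
\]

It follows that $4\lambda a'\in K\subseteq\p_1\cap\p_2$. By Lemma~\ref{kernels}, these two ideals are prime and do not contain $4\lambda$, so
\[
a'\in\p_1\cap\p_2=(3,hc_1,hq)=(3,\beta,\alpha_3).
\]
Consequently $4\lambda a'\in(12\lambda,\beta,\alpha_3)=J$, and $\gamma\in J$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{final}
Over any field of characteristic different from $2$ and $3$, we have $J=I=K$. In other words, $A^*(\X_{3,3})=R/J$, and restriction to the cubics $f_0,f_1,f_2$ defines an injective homomorphism
\[
A^*(\X_{3,3})\longrightarrow \Z[u,v]/(4v)\times\F_3[u_1,u_2,u_3]\times\F_3[u,v].
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{away}, every element of the group $K/J$ is killed by a power of $3$. By Proposition~\ref{at.three}, this group has no element of order $3$. Hence $K=J$, and the result follows from \eqref{sandwich}.
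\end{proof}

It remains to check the last sentence of the Main Theorem. By \eqref{degree.two} we have
\[
2\delta_2=(2h+3\lambda)\alpha_1-3\alpha_2\in(\alpha_1,\alpha_2,\alpha_3).
\]
On the other hand, $\alpha_1$ and $\alpha_2$ are divisible by $2$, and $\alpha_3$ is homogeneous of degree~$3$. So every homogeneous element of degree~$2$ in $(\alpha_1,\alpha_2,\alpha_3)$ is divisible by $2$ in $R$, which $\delta_2$ is not. This completes the proof of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{Bis}
E.~Bishop, \emph{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$}, arXiv:2611.06014.

\bibitem{CUY}
A.~Cela, A.~Urundolil Kumaran and X.~Yan, \emph{The Chow ring of the stack of plane nodal curves}, with an appendix by A.~Aumonier, arXiv:2405.11943.

\bibitem{DL}
A.~Di Lorenzo, \emph{Intersection theory on moduli of smooth complete intersections}, arXiv:2201.06024.

\bibitem{DFV}
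A.~Di Lorenzo, D.~Fulghesu and A.~Vistoli, \emph{The integral Chow ring of the stack of smooth non-hyperelliptic curves of genus three}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2004.00052.

\bibitem{EF}
D.~Edidin and D.~Fulghesu, \emph{The integral Chow ring of the stack of hyperelliptic curves of even genus}, Math. Res. Lett. \textbf{16} (2009), 27--40.

\bibitem{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{FR}
L.~Feh\'er and R.~Rim\'anyi, \emph{Calculation of Thom polynomials for group actions}, arXiv:math/0009085.

\bibitem{FV}
D.~Fulghesu and A.~Vistoli, \emph{The Chow ring of the stack of smooth plane cubics}, Michigan Math. J. \textbf{67} (2018), 3--29; arXiv:1606.06052.

\bibitem{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, Berlin, 1998.

\bibitem{Lar}
E.~Larson, \emph{The integral Chow ring of $\overline M_2$}, Algebr. Geom. \textbf{8} (2021); arXiv:1904.08081.

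\bibitem{Mum}
D.~Mumford, \emph{Picard groups of moduli problems}, Arithmetical Algebraic Geometry (Purdue, 1963), Harper \& Row, New York, 1965, 33--81.

\bibitem{Qui}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. (2) \textbf{94} (1971), 549--572.

\bibitem{Tot}
B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem{Vis}
A.~Vistoli, \emph{The Chow ring of $\mathcal M_2$}, Invent. Math. \textbf{131} (1998), 635--644.

\end{thebibliography}

\end{document}
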